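# Wahl degenerations of rational surfaces and toric trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degenerations with Wahl singularities of the projective plane and of Hirzebruch surfaces are known to be partial smoothings of toric surfaces. We classify, up to equisingular deformation, the Wahl degenerations of all rational surfaces with $K^2\geq 0$, with no positivity assumption on the central fiber. They are the partial smoothings of *toric trees*, which are toric surfaces with a bounded number of toric modifications grafted on them. Grafts cannot be avoided for any $0\le K^2\leq 7$. We also show that the maximal number of Wahl singularities is $12-K^2+\lfloor (9-K^2)/4\rfloor$. For $K^2\le 5$ this exceeds the Euler number of the general fiber.

## 1. Introduction

A smooth rational surface has infinitely many singular limits. Bădescu [B86] began their study for rational surfaces with $K^2\geq 0$. For $\mathbb P^2$, Manetti [Ma91] proved that a limit with quotient singularities has at most three singular points, all of them Wahl singularities. Hacking and Prokhorov [HP10] then identified these limits as the partial smoothings of the toric surfaces $\mathbb P(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$.

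Urzúa and Zúñiga [UZ23] connected these Markov degenerations to smooth deformations of Hirzebruch surfaces by explicit flips, and pointed to the larger problem of describing the antiflips of smooth deformations of rational surfaces. Central fibers with $-K$ ample are treated in [UZ25, dP26]. Without that hypothesis, Zúñiga [Z26] proved that Wahl degenerations of Hirzebruch surfaces are partial smoothings of toric surfaces and have at most four singular points. The case of general rational surfaces is left open there.

**Definition 1.1.** A *Wahl surface* is a normal complex projective surface with at most Wahl singularities. It is a *degeneration of degree $d$* if it has a $\mathbb Q$-Gorenstein smoothing whose general fiber is rational with $K^2=d$. Two Wahl surfaces are *equivalent* if they are joined by a chain of locally trivial deformations. A Wahl surface is *of toric type* if it is equivalent to a $\mathbb Q$-Gorenstein partial smoothing of a toric surface with T-singularities.

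The known cases raise three questions. *Is every degeneration of toric type? If not, what replaces toric surfaces? How many singularities can there be?* We answer them for all $d\geq 0$.

**Definition 1.2.** A *toric tree* is a smooth projective surface with some configurations of curves, called *branches*, built as follows. We start with a smooth projective toric surface. Its boundary is a branch, the *root*. Then we make finitely many *grafts*. A graft is the toric modification given by a nontrivial regular subdivision of the first quadrant, in analytic coordinates $x,y$ at a point $p$. Its exceptional chain is a new branch. The torus fixed points of a branch are its *corners*. We allow two kinds of grafts:

- a *free* graft, where $p$ lies on no branch;
- an *attached* graft, where $p$ is not a corner and $\{x=0\}$ is a curve of a branch.

A *Wahl tree* is a Wahl surface obtained from a toric tree by contracting disjoint chains, each contained in one branch.

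Thus a Wahl tree is described by finitely many fans in $\mathbb Z^2$. It has $K^2=d$ exactly when $12-d$ curves of its branches are not contracted. Without grafts it is a toric surface.

**Theorem 1.3.** *Let $d\geq 0$. A Wahl surface is a degeneration of degree $d$ if and only if it is equivalent to a $\mathbb Q$-Gorenstein partial smoothing of a Wahl tree with $K^2=d$. The tree can be chosen with at most $\max(0,8-d)$ grafts.*

For $d=9$ and $d=8$ there are no grafts, and we recover the toric statements of [HP10] and [Z26] up to equivalence. These are the only degrees in our range where such a statement holds.

**Theorem 1.4.** *For every $0\le d\leq 7$ there is a degeneration of degree $d$ which is not of toric type.*

**Theorem 1.5.** *A degeneration of degree $d\geq 0$ has at most*
$$12-d+\Big\lfloor \frac{9-d}{4}\Big\rfloor$$
*singular points. The bound is attained for every $0\le d\le 9$.*

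| $d$ | 9 | 8 | 7 | 6 | 5 | 4 | 3 | 2 | 1 | 0 |
|---|---|---|---|---|---|---|---|---|---|---|
| Euler number | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
| maximal number of singularities | 3 | 4 | 5 | 6 | 8 | 9 | 10 | 11 | 13 | 14 |

As an example, subdivide the first quadrant by the rays
$$(1,0),\ (21,25),\ (17,21),\ (13,17),\ (9,13),\ (0,1).\tag{1.1}$$
The five cones are Wahl singularities of indices $5,4,4,4,3$. Make this modification at a general point of $\mathbb P(2^2,5^2,29^2)$. The result is a degeneration of degree $5$ with eight Wahl singularities. Its general fiber has a Grothendieck group of rank $7$. So the passage from Wahl singularities to exceptional bundles in [H13] cannot turn all eight into one exceptional collection.

The restriction to Wahl singularities loses little. After a base change, any one-parameter smoothing of a surface with quotient singularities is the blow-down of a $\mathbb Q$-Gorenstein smoothing of a Wahl surface [KSB88, BC94]. We do not treat $d<0$, and we make no claim on the Markov conjecture.

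The proofs build on several earlier ideas. The study of the resolution through a ruling goes back to [B86, Ma91]. Section 3 adapts to trees the slides of [UZ25], which are a form of Ilten's mutation families [I12], and it uses toric models in the spirit of [GHK15]. Parameter spaces of infinitely near points are classical, see [R04]. The new step is in Sections 4 and 5. There we move infinitely near points to corners whenever possible, and we show that each failure isolates entire Wahl chains, whose cost in Picard number can be computed.

## 2. Wahl chains and deformations

A Wahl singularity of index $n\geq2$ is $\frac1{n^2}(1,nq-1)$, where $0<q<n$ are coprime. Its minimal resolution is a *Wahl chain* $[b_1,\dots,b_\ell]$ of smooth rational curves of self-intersections $-b_i$. We use the following standard facts [KSB88, HP10].

- **(W1)** We have $\sum(b_i-3)=1$. The discrepancies lie in $(-1,0)$, and contracting the chain raises $K^2$ by $\ell$.
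- **(W2)** A cone with primitive generators $w,w'$ is a Wahl singularity of index $n$ if and only if $w'-w=nv$ with $v$ primitive and $|w\wedge v|=n$. For $n=1$ this describes a smooth cone.
- **(W3)** The partial quotients of the ordinary continued fraction of $q/n$ add up to $\ell+1$.

We describe a Wahl surface $W$ by a pair $(Y,E)$. Here $Y\to W$ is a resolution which is toric at each singularity, not necessarily minimal, and $E$ is its reduced exceptional divisor. The components of $E$ are called *marked*. If $W$ is rational, then $K_W^2=10-\rho(W)$, where $\rho(W)$ is $\rho(Y)$ minus the number of marked curves.

A family of pairs with constant weighted dual graph contracts to a locally trivial family of Wahl surfaces [W76]. Conversely, a locally trivial family has a simultaneous minimal resolution. So we also speak of equivalent pairs.

The next proposition is essentially known, see [B86] and [HP10, Proposition 3.1].

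**Proposition 2.1.** *For a Wahl surface $W$ with $K_W^2=d\geq0$, the following are equivalent:*

1. *$W$ is a degeneration of degree $d$;*
2. *$\chi(\mathcal O_W)=1$ and $H^0(2K_W)=0$;*
3. *$W$ is rational and $|-K_W|\neq\emptyset$.*

*These conditions are open and closed in $\mathbb Q$-Gorenstein families of Wahl surfaces. They imply $H^2(T_W)=0$, and $|-K_Y-E|\ne\emptyset$ on the minimal resolution.*

*Proof.* Let $(Y,E)$ be the minimal resolution, with $\ell$ marked curves in $s$ chains. By (W1) we have $H^0(-K_W)=H^0(-K_Y-E)$ and $K_Y\cdot E=\ell+s$. Also $(K_Y+E)\cdot E=-2s$. Riemann–Roch gives
$$\chi(-K_Y-E)=\chi(\mathcal O_W)+d.$$

Assume (2). Then $Y$ is rational by Castelnuovo's criterion. Moreover $h^2(-K_Y-E)=h^0(2K_Y+E)\le h^0(2K_W)=0$, and so (3) holds. Conversely, (3) gives $p_g(W)=0$. An anticanonical divisor is then nonzero, and (2) follows.

Condition (2) is open by semicontinuity. A limit $W$ of surfaces satisfying (3) has $\chi(\mathcal O_W)=1$ and $|-K_W|\ne\emptyset$. If $K_W\sim0$, then $W$ would be Gorenstein, hence smooth, hence rational, which is absurd. So $W$ satisfies (2). This proves closedness, and also (1) $\Rightarrow$ (2).

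Assume (3). A section of $-K_W$ embeds $H^2(T_W)^*=\operatorname{Hom}(T_W,\omega_W)$ in $H^0(\Omega_W^{[1]})=H^0(\Omega^1_Y)=0$. Hence the local $\mathbb Q$-Gorenstein smoothings globalize. The general fiber satisfies (2), so it is rational. ∎

**Remark 2.2.** Let $W$ be a degeneration of degree $d\geq 0$ with $s$ singular points. Since $H^2(T_W)=0$, the map
$$\operatorname{Def}^{\mathbb QG}(W)\to\prod_P\operatorname{Def}^{\mathbb QG}(P)=(\mathbb C^s,0)$$
is smooth. For a set $I$ of singular points, the locus where exactly the points of $I$ are smoothed is therefore connected. It defines an equivalence class $W_I$.

The versal family also realizes all local smoothings of its nearby fibers. Hence $W_I$ depends only on the equivalence class of $(W,I)$, and $(W_I)_J=W_{I\cup J}$. In particular, the relation "is equivalent to a partial smoothing of" is transitive.

## 3. Slides

A *leaf* on a toric tree is the blow-up of a point of a branch which is not a corner. Leaves are made at distinct points, and their exceptional curves belong to no branch. We define *Wahl trees with leaves* as in Definition 1.2. The positions of the leaves and grafts, and the coordinates of the grafts, vary in connected families. So they do not affect the equivalence class.

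**Lemma 3.1.** *A Wahl tree with leaves and $K^2=d\geq0$ is a degeneration of degree $d$.*

*Proof.* Since $W$ is klt, a nonzero section of $2K_W$ gives a member of $|2K_Y+E|$. Push it forward to the toric surface $S$ of the root. The image of $E$ is at most the toric boundary, so $K_S$ would be effective. Thus Proposition 2.1(2) holds. ∎

Let $\Sigma$ be the fan of a branch, and write $D_w$ for the curve of a primitive ray $w$. Suppose that $D_v$ carries a leaf. If the branch is the root, suppose there is a ray $u\neq\pm v$ with $D_u$ unmarked. If it is a graft, take $u=(0,1)$, the ray of the axis $\{y=0\}$. Put
$$A(w)=w+|w\wedge v|\,v.$$
Let $\Sigma'$ be obtained by applying $A$ to the cones inside $\langle v,u\rangle$ and adding the cone $\langle Au,u\rangle$. By (W2), the new cone is a Wahl singularity of index $|u\wedge v|$, or it is smooth.

The *slide* of the leaf to $u$ is the following Wahl tree with leaves $W'$. We replace $\Sigma$ by $\Sigma'$ and delete the leaf. We minimally resolve the new cone and mark its exceptional chain. For $w$ strictly between $v$ and $u$, we transfer the marks, leaves and grafts of $D_w$ to $D_{Aw}$. Everything else is kept.

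**Proposition 3.2.** *$W$ is equivalent to a $\mathbb Q$-Gorenstein partial smoothing of $W'$.*

*Proof.* Let $S$ be the toric surface of $\Sigma$. It is projective, or projective over $\mathbb C^2$. Change the lattice basis so that $v=(1,0)$ and $u$ has positive second coordinate, and write characters as $X^iZ^j$. An ample divisor $L$ on $S$ corresponds to a polygon $\Pi\subset\{i\geq0\}$, unbounded for a graft, whose $v$-edge lies on $i=0$. The rays from $v$ to $u$ give consecutive edges of its lower boundary.

*Choice of $L$.* There is a nef divisor of positive degree on $D_v$ and of degree $0$ on every $D_w$ with $w$ strictly between $v$ and $u$. For a graft this is clear. For the root it comes from writing $-v$ in terms of the generators of the cone containing it.

Add a large multiple of this divisor to $L$, and rescale. We may then choose an integer $\varepsilon$ such that the line $i=\varepsilon$ meets the interior of the $u$-edge, and the $v$-edge has length $\lambda>\varepsilon$. By concavity, the vertical slice of $\Pi$ at any $0\le i\le\varepsilon$ is longer than $\varepsilon-i$. With $r_+=\max(r,0)$, put
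$$\Pi'=\{(i,j)\in\Pi:\ (i,j-(\varepsilon-i)_+)\in\Pi\}.$$
This polygon has normal fan $\Sigma'$.

*The family.* Let $R_k$ be the free $\mathbb C[t]$-module with basis
$$X^iZ^j(Z-t)^{(k\varepsilon-i)_+},\qquad (i,j+(k\varepsilon-i)_+)\in k\Pi'\cap\mathbb Z^2.$$
Then $R=\bigoplus_{k\ge0} R_k$ is a graded algebra, and $R/tR$ is the semigroup algebra of the cone over $\Pi'$. The algebra $R$ is also graded by $i$, and by the total degree in $Z,t$. By the graded Nakayama lemma it is finitely generated. So $\mathcal S=\operatorname{Proj}R\to\mathbb A^1$ is flat, and $\mathcal S_0$ is the toric surface of $\Sigma'$.

For $t\neq0$, the fiber of $R_k$ is the space of sections of $kL$ with multiplicity at least $k\varepsilon$ at the point $p_t=\{X=0,Z=t\}\in D_v$. Let $e$ be the exceptional curve of $\mathrm{Bl}_{p_t}S$. The one-parameter subgroup $v$ acts on this blow-up, so its invariant curves generate the cone of curves.

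The divisor $L-\varepsilon e$ has degree $\varepsilon$ on $e$ and $\lambda-\varepsilon$ on $D_v$. In the projective case it has degree $\max_\Pi i-\varepsilon$ on the strict transform of $\{Z=t\}$. On the other invariant curves it has the same degree as $L$. Hence it is ample, and $\mathcal S_t=\mathrm{Bl}_{p_t}S$.

The sections vanishing along a given $D_w$ are spanned by part of our basis. The remaining basis elements specialize to the lattice points of the corresponding edge of $k\Pi'$, or of two edges when $w=u$. So $D_u$ specializes to $D_u+D_{Au}$, and every other $D_w$ specializes to the corresponding reduced boundary curve of $\mathcal S_0$.

The family is smooth away from the new fixed point. Since $\mathcal S_0$ and $\mathcal S_t$ have the same Euler number, that point is smoothed with Milnor number $0$. Such a smoothing comes from the trivial P-resolution, so it is $\mathbb Q$-Gorenstein [KSB88, §3].

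*The rest of the tree.* For a graft we have $R_0=\mathbb C[x,y,t]$. The map $\mathcal S\to\mathbb C^2\times\mathbb A^1$ is an isomorphism outside $\{0\}\times\mathbb A^1$, because this holds on each fiber. So we can make the graft in a family.

In both cases we now make the remaining grafts and leaves along disjoint sections over a small disk, lying on the prescribed curves and avoiding the corners. The old marked curves form a family with constant dual graph, away from the new fixed point. We contract them. The central fiber is $W'$, and the general fiber is equivalent to $W$. ∎

**Proposition 3.3.** *A Wahl tree with leaves and $K^2\geq0$ is equivalent to a partial smoothing of a Wahl tree with no leaves and the same number of grafts.*

*Proof.* By Lemma 3.1, Proposition 3.2 and Remark 2.2, it is enough to find one leaf that can be slid. Every leaf on a graft can be slid. So suppose that a root curve $D_v$ carries a leaf, and that all root rays other than $\pm v$ are marked.

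Since $E$ contains no cycle, one of $\pm v$ is an unmarked ray. If $D_v$ is marked, then $-v$ is a ray and the root has a ruling with sections $D_{\pm v}$. For general positions, the fiber through our leaf consists of two $(-1)$-curves. Contracting the other one presents the same pair as a tree in which this leaf lies on $D_{-v}$. So we may assume that $D_v$ is unmarked.

The number of root rays other than $\pm v$ is at least the Picard number of the toric surface. Their curves are therefore not negative definite on that surface. They are negative definite on $Y$, so one of them carries a leaf or a graft.

If it carries a leaf, we slide that leaf to $v$. If it carries a graft, then the adjacent curve of the graft is unmarked. We move our leaf from $D_v$ to that curve, within the complement of $E$, and then we slide it. ∎

## 4. Parents and clusters

Let $(Y,E)$ describe a Wahl surface, and let $Y\to F$ be a birational morphism to a Hirzebruch surface. Let $\bar E\subset F$ be the image of the marked curves which are not contracted. In this section we assume that $\bar E$ consists of fibers and at most two disjoint sections.

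Factor $Y\to F$ into blow-ups of points $p_1,\dots,p_N$. A point is *marked* if the strict transform of its exceptional curve is marked. At each stage the marked curves have simple normal crossings, and two of them meet at most once. The *parents* of $p_j$ are the marked curves through it. There are at most two.

**Lemma 4.1.** *The following operations preserve the equivalence class of $(Y,E)$:*

1. *moving the points, keeping their marks and parents;*
2. *reordering the points, so that each comes after the creation of its parents;*
3. *when $\bar E$ has at most two fibers, deforming $(F,\bar E)$ so that $\bar E$ lies in a toric boundary.*

*Proof.* Once $p_1,\dots,p_{j-1}$ are chosen, the choices for $p_j$ form a dense open subset of a surface, a dense open subset of a curve, or one point. Whether two marked curves meet depends only on the parents of the earlier points. So all choices are parametrized by a tower of smooth surjective maps with connected fibers. This gives (1).

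For a general choice, $p_j$ lies on no exceptional curve other than its parents. The blow-ups can then be made in any order as in (2).

In (3), $\bar E$ already lies in a toric boundary unless it contains exactly one section. That section is given by an extension of line bundles on $\mathbb P^1$. We scale the extension class to $0$, and build the tower above over this family. ∎

Let $p$ be a marked point with at most one parent. Its *cluster* is the smallest set of points that contains $p$, and contains every point having a parent created by a point of the set. A parent created in the cluster is called *inner*.

By induction on the blow-ups, the only marked curve outside the cluster that can ever meet a marked curve of the cluster is the parent of $p$. We call the cluster *closed* if its marked curves form entire connected components of $E$, all of them Wahl chains.

**Lemma 4.2.** *Suppose that a closed cluster has $u$ unmarked points and $s$ Wahl chains. Let $f$ be the number of its marked points with exactly one inner parent. Then*
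$$u=3+f,\qquad s\le u+1.$$
*If $u=3$, then $s=1$.*

*Proof.* Let $\ell$ be the number of marked points, and let $u_i$ be the number of unmarked points with $i$ inner parents. Then $u=u_1+u_2$.

Follow the dual graph of the marked curves of the cluster. It starts as one vertex. Later marked points preserve its Euler characteristic, and each unmarked point with two inner parents removes an edge. Hence $s=1+u_2$.

A marked curve of self-intersection $-b$ is a parent of $b-1$ points. By (W1),
$$2\ell+s=\sum(b-1)=f+2(\ell-1-f)+u_1+2u_2.$$
Substituting $s=1+u_2$ gives $u=3+f$. A second marked point would have exactly one inner parent, so $f=0$ forces $\ell=1$. ∎

**Corollary 4.3.** *Let $(Y,E)$ be the minimal resolution of a rational Wahl surface $W$. Suppose that $E$ is vertical for a ruling of $Y$ and meets $k$ fibers. Then $\rho(W)\geq2+3k$.*

*Proof.* We have $\rho(W)=2+\sum(u_G-1)$, where $u_G\ge1$ is the number of unmarked components of the fiber $G$. Contract $Y$ to a Hirzebruch surface along the ruling. Suppose that $G$ meets $E$, and let $G_0$ be its surviving component.

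If $G_0$ is unmarked, the first marked point over $G_0$ has no parent. Its cluster is closed, so $u_G\geq1+3$. If $G_0$ is marked, repeat the count of Lemma 4.2 starting from $G_0$. Its initial self-intersection is $0$ instead of $-1$, so the count gives $4+f$ unmarked points. In both cases $u_G\geq4$. ∎

## 5. The tree of an arbitrary degeneration

In this section we prove Theorem 1.3. The "if" part follows from Lemma 3.1 and Proposition 2.1. For the converse, let $W\neq\mathbb P^2$ be a degeneration of degree $d\geq0$, with minimal resolution $(Y,E)$.

**Lemma 5.1.** *After blowing up at most one node of $E$ and marking the new curve, there is a birational morphism $Y\to F$ such that $\bar E$ consists of at most two disjoint sections and at most two fibers. If a node is blown up, its chain contains the two sections.*

*Proof.* Choose a ruling of $Y$ with fiber $G$. Since $-K_Y-E$ is effective, we have $E\cdot G\le2$.

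Suppose that a marked curve $B$ has $B\cdot G=2$. A reducible fiber contains two $(-1)$-curves, or one of multiplicity at least $2$. So it contains a $(-1)$-curve $C$ with $B\cdot C\le1$. Contracting such curves repeatedly, we reach $\mathbb F_n$ with a smooth rational bisection $\bar B$.

Adjunction leaves two cases. If $n=0$, then $\bar B$ is a section of the other ruling. Otherwise $n=1$ and $\bar B$ is the pull-back of a plane conic. Since $B^2<0$, some point of this conic is blown up in $Y$, and the lines through that point give a ruling with $B$ as a section. For the new ruling, every other marked curve has degree at most $1$.

So we may assume that all horizontal marked curves are sections. If there are none, then $\rho(W)\le10$ and Corollary 4.3 show that $E$ meets at most two fibers. Any contraction along the ruling then works.

Otherwise let $S_1$ be a marked section. If a second marked section meets it, blow up their intersection. In each fiber, contract all components except the one meeting $S_1$. This is an isomorphism near $S_1$, so the marked sections stay disjoint. The surviving marked vertical curves are neighbors of $S_1$ in $E$, so there are at most two. ∎

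**Proposition 5.2.** *$W$ is equivalent to a Wahl tree with leaves which has at most $\max(0,8-d)$ grafts.*

*Proof.* By Lemmas 5.1 and 4.1, we may assume that $\bar E$ lies in a toric boundary of $F$. We take this boundary as the root. Using Lemma 4.1 again, we choose the order and positions of the points by the following rules, always applying the first rule available.

- **(R1)** If a remaining point has two parents and both already exist, blow it up. It is a corner.
- **(R2)** Take a remaining marked point all of whose parents exist.
  - If it has no parent, start a free graft at a general point.
  - Suppose it has one parent $P$. If one of the two corners of $P$ in its own branch lies on no other marked curve, put the point there.
  - If both corners lie on other marked curves, start an attached graft at a general point of $P$.
- **(R3)** The remaining points are unmarked and have at most one parent. Make each a leaf, on its parent if it has one, and otherwise on an unmarked root curve.

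Blowing up a corner only refines the fan of a branch. So (R1) and (R2) produce a toric tree whose branches contain all marked curves. In (R3) an unmarked root curve exists because $E$ contains no cycle.

We claim that the cluster of the first point of each graft is closed. For a free graft this holds because the point has no parent. Suppose the graft is attached to $P$. When it starts, $P$ meets two marked curves. These two intersections are never blown up, since (R1) would already have done so. Thus $P$ has both of its neighbors in $E$ outside the cluster, and no marked curve of the cluster meets $P$ in $Y$. The exceptional chain of Lemma 5.1 contains sections, so it is not in the cluster. This proves the claim. It also shows that each chain of $E$ lies in one branch.

It remains to bound the number $k$ of grafts. We remove them in reverse order of creation, each with its cluster. Removing a free graft leaves a Wahl surface, and lowers $\rho(W)$ by at least $3$ by Lemma 4.2.

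Consider a graft attached to $P$, and let $m$ be the number of points of its cluster with parent $P$. They are the first point, then $m-2$ marked points with exactly one inner parent, and finally one unmarked point. So $m\geq2$, and Lemma 4.2 gives
$$u=3+f\geq m+1.$$
Replace the cluster by $m$ leaves on $P$. The other chains of $E$ do not change. We obtain a Wahl surface whose Picard number is smaller by $u-m\geq1$, and the clusters of the remaining grafts are still closed.

Suppose $k\geq1$. If the last graft removed is free, then $\rho(W)\geq1+3+(k-1)$. If it is attached, the final surface has two leaves $e,e'$ on one curve. The class $e-e'$ is orthogonal to the marked curves and has negative square, so the final Wahl surface has Picard number at least $2$. In both cases $k\le\rho(W)-2=8-d$. ∎

Propositions 5.2 and 3.3 complete the proof of Theorem 1.3.

## 6. The number of Wahl singularities

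*Proof of Theorem 1.5.* We may assume $W\ne\mathbb P^2$. Take $Y\to F$ as in Lemma 5.1, where $\bar E$ has $h\le2$ sections and $g\le2$ fibers. The clusters of the marked points without parents are closed and pairwise disjoint. Say they have $u_i$ unmarked points and $s_i$ chains.

Put the points in general position as in Lemma 4.1, and omit these clusters. We obtain a Wahl surface with $s_0$ singular points and Picard number $\rho_0\geq1$. If $W$ has $s$ singular points, then
$$s=s_0+\sum s_i,\qquad \rho(W)=\rho_0+\sum u_i.$$

Let $r$ be the number of unmarked points with two parents that remain. The dual graph of $\bar E$ has Euler characteristic $h+g-hg$. Every remaining marked point has a parent, so it preserves this number. Hence
$$s_0=h+g-hg+r,\qquad \rho_0\geq2+r-h-g,$$
and therefore
$$s_0-\rho_0\le 2-(2-h)(2-g)\le2.$$

By Lemma 4.2 we have $s_i-u_i\le1$, and equality requires $u_i\geq4$. Since $\sum u_i\le\rho(W)-1=9-d$, equality holds at most $\lfloor(9-d)/4\rfloor$ times. Thus
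$$s\le\rho(W)+2+\Big\lfloor\frac{9-d}4\Big\rfloor=12-d+\Big\lfloor\frac{9-d}4\Big\rfloor.$$

For sharpness, write $9-d=4k+j$ with $0\le j\le3$. The fan of $\mathbb P(2^2,5^2,29^2)$ has two rays $u,v$ with $|u\wedge v|=4$. Put $j$ leaves on $D_v$ and slide them to $u$. Each slide creates a Wahl singularity of index $4$. We get a toric Wahl surface of Picard number $1+j$ with $3+j$ singular points.

Now make the modification (1.1) at $k$ general points. Its consecutive rays have determinants $25,16,16,16,9$ and differences
$$5(4,5),\quad -4(1,1),\quad -4(1,1),\quad -4(1,1),\quad -3(3,4).$$
By (W2), each modification adds five Wahl singularities, and it raises the Picard number by $4$. The result is a Wahl tree with $K^2=d$ and $3+j+5k=12-d+k$ singular points. It is a degeneration by Lemma 3.1. ∎

## 7. Degenerations which are not of toric type

**Lemma 7.1.** *Let $W$ be of toric type, with $K_W^2=d$ and $s\geq2$ singular points. Then $s\le12-d$. Moreover, $W$ is equivalent to a surface whose minimal resolution has an anticanonical cycle of smooth rational curves containing all marked curves.*

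*Proof.* We may assume that $W$ is a partial smoothing of a toric surface $W_0$ with T-singularities and boundary $D_0$. At a fixed point, $W_0$ is $(xy=z^{mn})/\mu_n$ with weights $(1,-1,q)$, and $D_0=\{z=0\}$. The local $\mathbb Q$-Gorenstein deformations are [KSB88]
$$\Big(xy=z^{mn}+\sum_{i<m}t_iz^{in}\Big)\Big/\mu_n.$$
Each fiber has at most one non-Gorenstein point. So $s\le\chi_{\rm top}(W_0)$, and this is at most $12-d$ by Noether's formula $K^2+\chi_{\rm top}+\sum\mu_P=12$.

The divisor $\{z=0\}$ extends to these local deformations. Since $H^2(T_{W_0}(-\log D_0))=H^2(\mathcal O_{W_0})^{\oplus2}=0$, they globalize to deformations of the pair $(W_0,D_0)$. Choose such a deformation $(W_1,D_1)$ with the same local parameters as $W$.

We have $H^2(T_{W_0})=0$ as in Proposition 2.1. So the map from the global deformation space to the local ones is smooth, and near the origin its fibers are connected. Hence $W_1$ is equivalent to $W$. The curve $D_1$ is anticanonical, is obtained from $D_0$ by smoothing some nodes, and is a toric boundary at each Wahl point. Its reduced preimage is the required cycle. ∎

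*Proof of Theorem 1.4.* For $d\le5$, the examples of Section 6 have more than $12-d$ singular points, so they are not of toric type. It remains to treat $d=7$ and $d=6$.

**Step 1: the surfaces.** Consider the equation
$$b^2+2c^2+9=12bc.$$
Start from $(b,c)=(1,1)$ and alternate the mutations $b\mapsto12c-b$ and $c\mapsto6b-c$. We find arbitrarily large solutions with $6c<b<12c$, in which $b,c,6$ are pairwise coprime.

The surface $\mathbb P(9,b^2,2c^2)$ has T-singularities of indices $3,b,c$ [HP10, Theorem 4.1]. Its rays $u,w_1,w_2$ satisfy $b^2u+2c^2w_1+9w_2=0$. The cone $\langle w_1,w_2\rangle$ is a Wahl singularity of index $b$, and
$$w_1=u+3v_1,\qquad w_2=u+2cv_2,\qquad |u\wedge v_1|=3,\qquad |u\wedge v_2|=c,$$
with $v_1,v_2$ primitive. It follows that $2bu+cv_1+3v_2=0$.

Let $S$ be a toric resolution of the complete surface with rays $u,v_1,v_2$. Mark all its boundary curves except $D_u$. Put a leaf on $D_{v_1}$, with exceptional curve $e$. Blow up a general point of $D_{v_2}$, with exceptional curve $Q$. Then blow up $Q\cap D_{v_2}$ and two general points of $Q$, and mark $Q$. For $d=6$, also put a leaf on $D_u$. Call the resulting surface $Y$.

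We have $Q^2=-4$. The self-intersections of $D_{v_1}$ and $D_{v_2}$ have dropped by $1$ and $2$. Shearing the fan as in Section 3, once at $v_1$ and twice at $v_2$, has the same effect. So the marked root chain $C$ is a toric resolution chain of $\langle w_1,w_2\rangle$, with $D_{v_1}$ at the ray $v_1$.

Contracting $C$ and $Q$ gives a Wahl tree with leaves $W$, of Picard number $10-d$. By Lemma 3.1 it is a degeneration of degree $d$. The log discrepancy of $D_{v_1}$ is the value at $v_1=(w_1-u)/3$ of the linear function equal to $1$ at $w_1$ and $w_2$. It is
$$\frac{b^2+2c^2+9}{3b^2}=\frac{4c}b<1.\tag{7.1}$$
We will show that $W$ is not of toric type when $b$ is large. All implied constants below are absolute.

**Step 2: the Wahl chain is short.** Write $\frac1{b^2}(9,2c^2)=\frac1{b^2}(1,bq-1)$. The equation gives $3q\equiv4c\pmod b$, and so $q^2\equiv-8\pmod b$.

Let $i/j$ be a convergent of $q/b$ other than the last, and put $r=|jq-ib|\geq1$. The next partial quotient is at most $b/(jr)$. Since $b$ divides $r^2+8j^2$, we have $b\le9j^2r^2$. So all partial quotients are at most $3\sqrt b$, and there are $O(\log b)$ of them. By (W3), the minimal resolution of $W$ has Picard number
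$$N=O(\sqrt b\,\log b).$$

**Step 3: a cycle gives a small class.** Suppose that $W$ is of toric type, and take the cycle of Lemma 7.1. It consists of the two Wahl chains and two arcs joining them. Choose a ruling of the surface containing it. The cycle has degree $2$ on fibers. Since $\rho(W)\le4$, Corollary 4.3 shows that some marked curve is horizontal. So one of the two arcs is vertical. Let $\Gamma$ be the sum of its components.

A fiber has fewer than $N$ components, and the negatives of their self-intersections add up to less than $3N$. Hence $|K\cdot\Gamma|\le3N$ and $\Gamma^2=-2-K\cdot\Gamma\geq-3N-2$. Also, $\Gamma$ meets the $(-4)$-curve once, meets one end of the other chain once, and meets no other marked curve.

Transport the class of $\Gamma$ along the equivalence, and let $\bar\Gamma$ be the resulting Weil divisor class on $W$. Then $|K_W\cdot\bar\Gamma|\le3N+2$ and $\bar\Gamma^2\geq-3N-2$. By the Hodge index theorem,
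$$\|x\|^2=\tfrac2d(K_W\cdot x)^2-x^2$$
is positive definite on numerical classes, and $|x\cdot y|\le\|x\|\,\|y\|$. Thus $\|\bar\Gamma\|=O(N)$.

The image $\bar e$ of $e$ has $\bar e^2\geq-1$, and $K_W\cdot\bar e=-4c/b$ by (7.1). So $\|\bar e\|<2$, and
$$|\bar\Gamma\cdot\bar e|=O(N).$$

At the singularity of index $b$, the local class of $\bar\Gamma$ is that of one of the two toric axes. So $\bar\Gamma$ lifts to an integral class $\tilde\Gamma$ on $Y$ which has degree $1$ on one end of $C$ and degree $0$ on its other curves. Write the numerical pull-back of $\bar\Gamma$ as $\tilde\Gamma+\sum\gamma_wD_w+\gamma_QQ$. The $\gamma_w$ are the values of the linear function which is $1$ on one generator of the Wahl cone and $0$ on the other. So $0\le\gamma_{v_1}<1$ by (7.1). The only marked curve that meets $e$ is $D_{v_1}$, and therefore
$$|\tilde\Gamma\cdot e|=|\bar\Gamma\cdot\bar e-\gamma_{v_1}|=O(\sqrt b\,\log b).\tag{7.2}$$

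**Step 4: a congruence.** On $S$ we have $\sum_w(u\wedge w)D_w\sim0$. Pulling back to $Y$ gives
$$\sum_{w\neq u}(u\wedge w)D_w\ \pm\ 3e\ +\ c\,M\sim0$$
for an integral divisor $M$. The ends of $C$ are the rays adjacent to $u$, and they satisfy $|u\wedge w|=1$. Intersecting with $\tilde\Gamma$, we obtain
$$3(\tilde\Gamma\cdot e)\equiv\pm1\pmod c.$$
Hence $|\tilde\Gamma\cdot e|\geq(c-1)/3$. Since $c>b/12$, this contradicts (7.2) for large $b$. ∎

## References

[B86] L. Bădescu, *Normal projective degenerations of rational and ruled surfaces*, J. Reine Angew. Math. 367 (1986).

[BC94] K. Behnke, J. A. Christophersen, *M-resolutions and deformations of quotient singularities*, Amer. J. Math. 116 (1994).

[dP26] *Orbifold degenerations of del Pezzo surfaces*, arXiv:2612.40795.

[GHK15] M. Gross, P. Hacking, S. Keel, *Mirror symmetry for log Calabi–Yau surfaces I*, Publ. Math. IHÉS 122 (2015).

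[H13] P. Hacking, *Exceptional bundles associated to degenerations of surfaces*, Duke Math. J. 162 (2013).

[HP10] P. Hacking, Yu. Prokhorov, *Smoothable del Pezzo surfaces with quotient singularities*, Compos. Math. 146 (2010).

[I12] N. O. Ilten, *Mutations of Laurent polynomials and flat families with toric fibers*, SIGMA 8 (2012).

[KSB88] J. Kollár, N. I. Shepherd-Barron, *Threefolds and deformations of surface singularities*, Invent. Math. 91 (1988).

[Ma91] M. Manetti, *Normal degenerations of the complex projective plane*, J. Reine Angew. Math. 419 (1991).

[R04] J. Roé, *Varieties of clusters and Enriques diagrams*, Math. Proc. Cambridge Philos. Soc. 137 (2004).

[UZ23] G. Urzúa, J. P. Zúñiga, *The birational geometry of Markov numbers*, arXiv:2310.17957.

[UZ25] G. Urzúa, J. P. Zúñiga, *Wahl singularities in degenerations of del Pezzo surfaces*, preprint (2025).

[W76] J. Wahl, *Equisingular deformations of normal surface singularities I*, Ann. of Math. 104 (1976).

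[Z26] J. P. Zúñiga, *Orbifold degenerations of Hirzebruch surfaces*, arXiv:2608.27652.
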